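\documentclass[10pt,aps,pra]{revtex4}

\usepackage{amsmath,amssymb,amsthm,braket}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title{Optimal gap estimation without ancillas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the spectrum of an unknown $N$-level Hamiltonian can be learned at the optimal rate without ancillary qubits, controlled evolution, time reversal or a known eigenstate. The method inserts two-level gates, at fixed intervals, into a randomised gap estimation experiment. For any Hamiltonian of spectral width at most one, it locates every eigenvalue to within $\epsilon$, up to a common shift and with failure probability $\delta$, in total evolution time $O\big((N/\epsilon)\log(\min\{N,1/\epsilon\}/\delta)\big)$. We prove that no algorithm using forward evolution does better, even with ancillas and controlled evolution. We also obtain an in-place form of phase estimation whose cost depends on the overlap of the input state and not on the dimension.
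\end{abstract}

\maketitle

\section{Introduction}

Phase estimation is the standard way to extract eigenvalues from quantum dynamics. If the evolution can be conditioned on an ancillary qubit then it reaches the Heisenberg limit, even for several eigenvalues at once~\cite{Kit95,DTO22,DLL24}. A device that is being characterised rarely offers such access. Its evolution is a black box that acts on every available level and runs only forwards in time.

Zintchenko and Wiebe~\cite{ZW16} designed randomised gap estimation for this setting. One applies a random unitary, lets the system evolve, undoes the unitary and checks whether the initial state has returned. They found numerically that Bayesian inference on the outcomes converges rapidly for up to four levels. However, the signal fades as the dimension $N$ grows, and the gaps that it reveals do not determine the spectrum. They asked whether phases and amplitudes can be estimated efficiently with no ancillas at all.

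For amplitudes the answer is now known to be yes~\cite{SUR20,AR20}. For phases, later methods avoid controlled evolution by assuming that eigenstates can be prepared~\cite{RRMB21,LT22}, by returning only energy differences~\cite{CMGK22}, by adding imaginary-time evolution~\cite{YCB24}, or by using phase retrieval whose performance is assessed numerically~\cite{CCG24}. The best guarantees that we know of for an arbitrary spectrum are due to Haah, Kothari, O'Donnell and Tang~\cite{HKOT23}. Their tomography algorithm needs no ancillas and gives the spectrum to error $\epsilon$ at cost $O(N^2/\epsilon)$. Their eigenphase algorithm~\cite[App.~B]{HKOT23} costs $O(N\log^2 N/\epsilon)$, but it uses a second $N$-level register, a control qubit and controlled swaps. In the other direction, the certification bound of Allen et al.~\cite{ACC26}, which follows work of Tang and Wright~\cite{TW25}, implies that forward evolution for time $\Omega(N/\epsilon)$ is necessary.

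Here we remove the ancillas and close the gap between these bounds (see Table~\ref{tab:compare}). We interrupt the evolution at fixed intervals with a gate that acts on only two levels. These kicks hold one state aside as a phase reference and tune a second state into resonance with a chosen part of the spectrum. The first effect is familiar from dynamical decoupling~\cite{VL98}. It is closest to the eigenphase engineering of Shin and Tong~\cite{ST26}, who use isolated eigenphases of a kicked evolution to measure differences of energy expectation values. The resonance is what gives us access to the eigenvalues themselves.

We obtain three results from this method, which we call \emph{kicked gap estimation}:
\begin{enumerate}
\item The spectral weight of a state near any energy, at resolution $y$, can be measured to constant \emph{relative} error in time $O(1/y)$, however small the weight is (Theorem~\ref{thm:weight}).
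\item All eigenvalues that have weight at least $p$ in a given state can be found in time $O\big((p\epsilon)^{-1}\log(\min\{1/p,1/\epsilon\}/\delta)\big)$, with failure probability $\delta$ (Theorem~\ref{thm:state}).
\item The whole spectrum can be found in time $\Theta\big((N/\epsilon)\log(\min\{N,1/\epsilon\}/\delta)\big)$, and ancillas cannot improve on this (Theorems~\ref{thm:full} and~\ref{thm:lower}).
\end{enumerate}
None of these assumes that the eigenvalues are separated or that anything is known about the eigenvectors. The second result answers the question of~\cite{ZW16} for Hamiltonian evolution.

\begin{table}[t]
\begin{tabular}{lll}
\hline\hline
 & Extra quantum space & Total evolution time\\
\hline
Randomised gap estimation~\cite{ZW16} & none & $\Omega(N^2/\epsilon)$ (Appendix~\ref{app:unkicked})\\
Tomography~\cite{HKOT23} & none & $O(N^2/\epsilon)$\\
Eigenphase estimation~\cite{HKOT23} & $N$ levels and a qubit & $O(N\log^2N/\epsilon)$\\
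Theorem~\ref{thm:full} & none & $O(N\log(\min\{N,1/\epsilon\})/\epsilon)$\\
\hline
Lower bound from~\cite{ACC26} & unlimited & $\Omega(N/\epsilon)$\\
Theorem~\ref{thm:lower} & unlimited & $\Omega(N\log(\min\{N,1/\epsilon\})/\epsilon)$\\
\hline\hline
\end{tabular}
\caption{Worst-case cost of locating all eigenvalues to within $\epsilon$, up to a common shift, using forward evolution and with constant failure probability.}
\label{tab:compare}
\end{table}

Section~\ref{sec:hyp} reviews the measure of error on which our inference is based, and Section~\ref{sec:kick} introduces the kicked experiments. Section~\ref{sec:search} turns their output into eigenvalue estimates. We apply this to phase estimation in Section~\ref{sec:state} and to the whole spectrum in Section~\ref{sec:full}, and then conclude. The appendices contain a calibration routine and the lower bounds.

\section{Hyperbolic distance}
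\label{sec:hyp}

The quantities that we infer are matrix elements of resolvents. They lie in the upper half-plane and vary over many orders of magnitude. A convenient measure of error for them is the hyperbolic distance $d$, whose line element is $|\mathrm{d}w|/\im w$. We use three standard facts~\cite[Ch.~I]{Gar07}.

First, a holomorphic map of the upper half-plane into itself does not increase $d$ (the Schwarz--Pick lemma), and a M\"obius map of the half-plane onto itself preserves it. Second, $d(x+iy,x+iy/2)=\log 2$. Third,
\begin{equation}
d(w,w')\le D\quad\Longrightarrow\quad e^{-D}\le\frac{\im w'}{\im w}\le e^{D}\quad\text{and}\quad |w-w'|\le (e^D-1)\im w,
\label{eq:hyp}
\end{equation}
and conversely $|w-w'|\le\xi\im w$ with $\xi\le1/2$ implies $d(w,w')\le2\xi$. The first two facts show that a good estimate of a resolvent at one resolution remains a fair guess when the resolution is halved. This will allow each experiment to be designed from the previous ones.

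For a square matrix we write $\im M=(M-M^\dagger)/2i$. If $\im M\ge g>0$ then $\|M^{-1}\|\le1/g$ and
\begin{equation}
\im(-M^{-1})=M^{-1}(\im M)(M^{-1})^\dagger=(M^{-1})^\dagger(\im M)M^{-1}.
\label{eq:iminv}
\end{equation}
For two matrices with positive definite imaginary parts we define $d(M,M')=\sup_{u\neq0}d(u^\dagger Mu,u^\dagger M'u)$. This obeys the triangle inequality and the Schwarz--Pick lemma because each quadratic form does.

\section{Kicked gap estimation}
\label{sec:kick}

Let $H$ be an unknown Hamiltonian on $\mathbb{C}^N$, $N\ge2$, whose spectral width $\lambda_{\max}-\lambda_{\min}$ is at most $1$. Let $V$ be a unitary that we can apply and undo, and let $\kappa>0$ be a small absolute constant. A \emph{kick} is a gate that acts on ${\rm span}(\ket0,\ket1)$ and as the identity elsewhere. A \emph{step} consists of $V^\dagger e^{-i\kappa H}V$ followed by a kick. An experiment starts in $\ket0$, applies a kick and then some number of steps, and ends with a measurement in the computational basis. We count cost in steps, so the total evolution time is $\kappa$ times the cost.

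No such experiment can detect a constant added to $H$, so we must choose a zero of energy. The function $\lambda\mapsto\bra0V^\dagger\tan(\kappa(\lambda-H)/2)V\ket0$ is increasing and has exactly one root in $[\lambda_{\min},\lambda_{\max}]$. We take this root as the zero, so that $\|H\|\le1$. The choice depends on $V$ only through the state $V\ket0$.

Let $E$ be the $N\times2$ matrix with columns $V\ket0$ and $V\ket1$, and define the Lorentzian filter
\begin{equation}
B(x,y)=\frac{y^2}{y^2+(H-x)^2}.
\end{equation}

\begin{theorem}
\label{thm:weight}
There is an absolute constant $\kappa>0$ such that the following holds for all $H$ and $V$. Given $|x|\le1$, $0<y\le1$ and $0<\eta\le1/2$, Algorithm~\ref{alg:weight} uses $O(\log(1/\eta)/y)$ steps and returns a $2\times2$ matrix $\hat B$ such that, with probability at least $1-\eta$,
\[
0.9\,E^\dagger B(x,y)E\;\le\;\hat B\;\le\;1.1\,E^\dagger B(x,y)E .
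\]
\end{theorem}

The rest of this section proves the theorem. Here and in Appendix~\ref{app:cal} we measure energy per step. That is, we put $\Theta=\kappa H$ and $U=e^{-i\Theta}$, and we replace $x,y$ by $\kappa x,\kappa y$, so that $|x|\le\kappa$ and $0<y\le\kappa$. The constants hidden in \emph{error} terms are absolute and do not depend on $\kappa$. We fix $\kappa$ at the end, and \emph{cost} bounds may depend on it. If a failed estimate makes a later instruction undefined, the routine stops and returns zero.

The experiments depend on $H$ through two $2\times2$ matrices,
\begin{equation}
G(z)=E^\dagger\cot\frac{\Theta-z}{2}\,E,\qquad X(z)=E^\dagger\tan\frac{z-\Theta}{2}\,E .
\end{equation}
The first is the one we want. For $z=x+iy$ we have $\im\cot\frac{\theta-z}{2}=\sinh y/(\cosh y-\cos(\theta-x))$, and therefore
\begin{equation}
\im G(z)=\frac2y\,(1+O(\kappa^2))\,E^\dagger BE,\qquad \im G(z)\ge\frac{y}{3\kappa^2},\qquad \|G(z)\|=O(1/y).
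\label{eq:G}
\end{equation}
The first relation stands for a pair of matrix inequalities. The matrix $X$ is smooth and is Hermitian on the real axis. For $|z|\le5\kappa$ it obeys
\begin{equation}
X(z)=O(\kappa),\qquad \frac{\mathrm{d}X}{\mathrm{d}z}=\frac12+O(\kappa^2),\qquad X(0)_{00}=0,
\label{eq:X}
\end{equation}
where the last equation is our choice of the zero of energy.

\subsection{An in-place phase reference}

We label kicks by Hermitian $2\times2$ matrices $R$. After conjugation by $V$, a step is $K(R)U$, where
\begin{equation}
K(R)=1-2E(1-iR)^{-1}E^\dagger .
\end{equation}
This acts as the unitary $-(1+iR)(1-iR)^{-1}$ on the range of $E$, so $K(0)$ is a reflection. We write $W_t=K(R_t)U\cdots K(R_1)U$. Suitable kicks keep a state in place for arbitrarily long times, although the step size is fixed.

\begin{lemma}
\label{lem:ref}
Let $x$ be real with $|x|\le5\kappa$.
\begin{enumerate}
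\item[(a)] If $r\in\mathbb{C}^2$ is a unit vector and $\|(R_s+X(x))r\|\le\xi$ for all $s\le t$, then $(-e^{ix})^tW_tEr=Er+O(\kappa+t\xi)$.
\item[(b)] If $R_s=R$ for all $s$ and $\Delta=R+X(x)$ has norm at most $2\kappa$, then $(-e^{ix})^tW_tE=Ee^{2it\Delta}+O(\kappa+\kappa t\|\Delta\|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde E=(1-i\tan\frac{x-\Theta}{2})E=E+O(\kappa)$. Then $e^{ix}U\tilde E=(1+i\tan\frac{x-\Theta}{2})E=2E-\tilde E$, and multiplying this by $E^\dagger$ gives $1+iX(x)$. Applying the kick yields the exact identity
\begin{equation}
-e^{ix}K(R)U\tilde E=\tilde E+2iE(1-iR)^{-1}(R+X(x)).
\label{eq:dressed}
\end{equation}
In case (a) each step therefore fixes $\tilde Er$, up to the stated phase and an error of at most $2\xi$. In case (b) we have $R=O(\kappa)$, so the right-hand side of~\eqref{eq:dressed} is $\tilde Ee^{2i\Delta}+O(\kappa\|\Delta\|)$. These errors add over the $t$ unitary steps. Replacing $\tilde E$ by $E$ at the two ends costs a further $O(\kappa)$.
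\end{proof}

To use this we need to know $X(x)$, and it can be learned at the Heisenberg limit.

\begin{lemma}
\label{lem:cal}
Given $|x|\le\kappa$ and $0<\xi\le\kappa$, we can use $O(\log(1/\eta)/\xi)$ steps to find a Hermitian $\hat X$ that satisfies $\|\hat X-X(x)\|\le\xi$ with probability at least $1-\eta$.
\end{lemma}

The proof is in Appendix~\ref{app:cal}.

\subsection{Measuring the resolvent}

The reflections shift the phase of the two kicked states by about $\pi$ per step, which is why those states do not leak. A component of $R_t$ that alternates in sign makes up this difference. It brings one of the two states into resonance with the eigenvalues near $x$, while the other serves as a reference. Given $\hat X$, the quantity that this experiment measures is
\begin{equation}
M(z)=-(G(z)-\hat X)^{-1}.
\end{equation}
This is holomorphic in the upper half-plane, where $\im M>0$ by~\eqref{eq:iminv}.

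\begin{lemma}
\label{lem:scalar}
Let $D$ be an absolute constant, let $z=x+iy$ with $|x|\le\kappa$ and $0<y\le\kappa$, and suppose that $\|\hat X-X(x)\|\le\kappa^2y$. Let $u\in\mathbb{C}^2$ be a unit vector and $\nu=u^\dagger M(z)u$. Given a guess $\hat\nu$ with $d(\hat\nu,\nu)\le D$, we can use $O(\log(1/\eta)/y)$ steps to find $\nu'$ that satisfies $d(\nu',\nu)=O(\kappa)$ with probability at least $1-\eta$.
\end{lemma}

\begin{proof}
\emph{Choosing the kicks.} Put $h=y/2$, $g=y/(3\kappa^2)$, $\omega=-1/\nu$ and $\hat\omega=-1/\hat\nu=\alpha+i\beta$. Equations~\eqref{eq:iminv} and~\eqref{eq:G} give $\im\nu\ge g\|Mu\|^2\ge g|\nu|^2$, so $\im\omega\ge g$. Hence $\beta\ge e^{-D}g>h$ for small $\kappa$. Define real numbers $a$ and $c>0$, and a M\"obius map $f$, by
\begin{equation}
a=\frac{h\alpha}{\beta-h},\qquad c^2=\frac{\beta}{h}(a^2+h^2),\qquad f(w)=a-\frac{c^2}{w+a}.
\end{equation}
Since $\hat\omega+a=(\beta/h)(a+ih)$, we have $f(\hat\omega)=ih$. The map $f$ preserves $d$, so
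\begin{equation}
d(f(\omega),ih)\le D.
\label{eq:matched}
\end{equation}
The kicks are
\begin{equation}
R_t=A+(-1)^tC,\qquad A=-\hat X+a\,uu^\dagger,\qquad C=c\,uu^\dagger .
\end{equation}

\emph{Solving the dynamics.} Let $b_t=E^\dagger W_tEu$. Each kick adds a vector $Ej_t$ to the state, so that $W_tEu=\sum_{s=0}^tU^{t-s}Ej_s$, where $j_0=u$ and
\[
j_t=-2(1-iR_t)^{-1}E^\dagger UW_{t-1}Eu\qquad(t\ge1).
\]
It follows that $2b_t=(1+iR_t)j_t$ for $t\ge1$, and that $2b_0=(1+iR_0)j_0+(1-iR_0)u$. The sequences $b_t$ and $j_t$ are bounded, so the sums $b_\pm=\sum_{t\ge0}(\pm e^{iz})^tb_t$ and $j_\pm=\sum_{t\ge0}(\pm e^{iz})^tj_t$ converge. Summing the last two relations gives
\[
2b_\pm=(1+iA)j_\pm+iCj_\mp+(1-iR_0)u .
\]
Summing the expansion of $W_tEu$ gives $b_\pm=E^\dagger(1\mp e^{iz}U)^{-1}E\,j_\pm$, that is,
\[
2b_+=(1-iG(z))j_+,\qquad 2b_-=(1-iX(z))j_- .
\]
Together these form a closed linear system,
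\begin{equation}
(G(z)+A)j_++Cj_-=\chi,\qquad Cj_++(X(z)+A)j_-=\chi,\qquad \chi=i(1-iR_0)u .
\end{equation}
Let $\Gamma=(G(z)+A)^{-1}$. Since $u^\dagger(G(z)-\hat X)^{-1}u=1/\omega$, the Sherman--Morrison formula gives $u^\dagger\Gamma u=1/(\omega+a)$. Eliminating $j_+$ leaves
\begin{equation}
\Lambda j_-=(1-C\Gamma)\chi,\qquad \Lambda=X(z)+A-C\Gamma C=X(z)-\hat X+f(\omega)\,uu^\dagger .
\label{eq:schur}
\end{equation}

So far everything is exact. We now make three estimates.
\begin{itemize}
\item By~\eqref{eq:X}, $\Lambda=\Lambda_0+O(\kappa^2h)$ with $\Lambda_0=ih+f(\omega)uu^\dagger$. Since $\im\Lambda_0\ge h$, this gives $h\Lambda^{-1}=h\Lambda_0^{-1}+O(\kappa^2)$ and $\|h\Lambda_0^{-1}\|\le1$.
\item By~\eqref{eq:iminv} and~\eqref{eq:matched}, $g\,c^2\|u^\dagger\Gamma\|^2\le-c^2\im(u^\dagger\Gamma u)=\im f(\omega)\le e^Dh$. Hence $\|C\Gamma\|=O(\kappa)$.
\item The known number $q=1-i(a+c)$ has $|q|\ge1$, and $\chi=iqu-\hat Xu=iq(u+O(\kappa))$.
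\end{itemize}
Using also $(1-e^{-y})/2=h(1+O(\kappa))$ and $X(z)=O(\kappa)$, we find
\begin{equation}
Z:=(1-e^{-y})\sum_{t\ge0}e^{-yt}(-e^{ix})^t\,u^\dagger b_t=(1-e^{-y})\,u^\dagger b_-=q\left[\frac{ih}{ih+f(\omega)}+O(\kappa)\right].
\label{eq:Z}
\end{equation}

\emph{Measuring $Z$.} Let $r$ be a unit vector orthogonal to $u$. Then $R_tr=-\hat Xr$ for all $t$. Write $\tilde W_t=(-e^{ix})^tW_t$. For $t\le\log(1/\kappa)/y$, Lemma~\ref{lem:ref}(a) gives $\tilde W_tEr=Er+O(\kappa)$. By unitarity, $\tilde W_t^\dagger Er=Er+O(\kappa)$ as well. The expectation value of $2Eru^\dagger E^\dagger$ in the state $W_tE(r+u)/\sqrt2$ is therefore
\[
\big[r^\dagger E^\dagger\tilde W_tE(r+u)\big]^*\,\big[u^\dagger E^\dagger\tilde W_tE(r+u)\big]=(-e^{ix})^t\,u^\dagger b_t+O(\kappa).
\]
The real and imaginary parts of this operator are Pauli operators on the range of $E$, extended by zero. Each is measured by a two-level gate and a computational basis measurement. We draw $t$ with probability $(1-e^{-y})e^{-yt}$. If $t>\log(1/\kappa)/y$, which has probability at most $\kappa$, we skip the experiment and record zero. By Hoeffding's inequality, $O(\kappa^{-2}\log(1/\eta))$ repetitions give $Z$ to within $O(\kappa)$.

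Dividing by $q$ gives $\rho=ih/(ih+f(\omega))$ to within $O(\kappa)$. By~\eqref{eq:matched}, the number $f(\omega)/h=i(1/\rho-1)$ lies in a fixed compact subset of the upper half-plane. We thus know $f(\omega)$ to hyperbolic distance $O(\kappa)$. Inverting the known isometry $\nu\mapsto f(-1/\nu)$ gives $\nu'$.
\end{proof}

\subsection{Refining the resolution}

\begin{algorithm}[t]
\caption{Spectral weight near $x$ at resolution $y$ (energies per step)}
\label{alg:weight}
\begin{algorithmic}
\Require Unitary $V$, energy $|x|\le\kappa$, resolution $0<y\le\kappa$, failure probability $\eta$.
\State Find $\hat X$ by Lemma~\ref{lem:cal}, with error $\kappa^2y$ and failure probability $\eta/2$.
\State Choose the integer $J$ with $\kappa/2<2^Jy\le\kappa$, and set $\hat M\gets i\kappa\openone$.
\For{$j=J,J-1,\ldots,0$}
\State $z_j\gets x+i2^jy$ and $Y\gets\im\hat M$.
\For{$w\in\{(1,0)^T,(0,1)^T,(1,1)^T,(1,i)^T\}$}
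\State Let $u$ be the unit vector along $Y^{-1/2}w$.
\State Estimate $u^\dagger M(z_j)u$ by Lemma~\ref{lem:scalar}, with guess $u^\dagger\hat Mu$ and failure probability $2^{-j-4}\eta$.
\EndFor
\State Replace $\hat M$ by the unique matrix whose four quadratic forms equal these estimates.
\EndFor
\State \Return $\hat B=(y/2)\im(\hat X-\hat M^{-1})$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
The failure probabilities in Algorithm~\ref{alg:weight} sum to at most $\eta$, and we assume that no estimate fails.

At the first point $z_J$, equation~\eqref{eq:G} gives $\im G\ge1/(6\kappa)$ and $\|G-\hat X\|=O(1/\kappa)$. Hence $\|M\|\le6\kappa$ and, by~\eqref{eq:iminv}, $\im M=\Omega(\kappa)$. So $d(i\kappa\openone,M(z_J))\le D$ for an absolute constant $D\ge1$, which does not depend on $\kappa$.

Suppose that round $j$ begins with $d(\hat M,M(z_j))\le D$, and put $P=\im M(z_j)$. By~\eqref{eq:hyp}, $e^{-D}P\le Y\le e^DP$. Lemma~\ref{lem:scalar} then gives each of the four numbers $w^\dagger Y^{-1/2}M(z_j)Y^{-1/2}w$ to additive error $O(\kappa)$. These numbers determine the matrix $Y^{-1/2}M(z_j)Y^{-1/2}$ through a fixed linear map. The new estimate therefore satisfies
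\begin{equation}
\hat M=M(z_j)+P^{1/2}\Delta P^{1/2},\qquad\|\Delta\|=O(\kappa).
\label{eq:relative}
\end{equation}
In particular $d(\hat M,M(z_j))=O(\kappa)$. The Schwarz--Pick lemma gives $d(\hat M,M(z_{j-1}))\le\log2+O(\kappa)\le D$, so the next round can proceed.

It remains to pass from $M$ to $G=\hat X-M^{-1}$ at $z_0$. The matrix $L=P^{-1/2}MP^{-1/2}$ has $\im L=1$, so $\|L^{-1}\|\le1$. For any vector $v$, let $w=L^{-1}P^{-1/2}v$ and $w'=(1+L^{-1}\Delta)^{-1}w$. By~\eqref{eq:iminv} and~\eqref{eq:relative},
\[
v^\dagger(\im G)v=\|w\|^2,\qquad v^\dagger\im(\hat X-\hat M^{-1})v=w'^\dagger(1+\im\Delta)w'=(1+O(\kappa))\|w\|^2 .
\]
With~\eqref{eq:G}, this proves the error bound once $\kappa$ is fixed to be small enough. The calibration costs $O(\log(1/\eta)/y)$ steps. So does the loop, since round $j$ costs $O\big((j+\log(1/\eta))/(2^jy)\big)$.
\end{proof}

The algorithm never uses a description of $V$. It runs only polylogarithmically many experiments in $1/y$ and $1/\eta$, each of $O(1/y)$ steps. Every average that it uses may be biased by $O(\kappa)$, so preparation and measurement errors of that constant size are harmless.

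\section{Locating the eigenvalues}
\label{sec:search}

We now return to the original units. Let $\mu$ be a probability measure on $[-1,1]$, and let
\begin{equation}
F(x,y)=\int\frac{y^2}{y^2+(\lambda-x)^2}\,\mathrm{d}\mu(\lambda).
\end{equation}
A bisection search that follows large values of $F$ finds all the heavy atoms of $\mu$. It also reports false positives, because a Lorentzian has long tails. We remove these by rescanning each candidate at a finer resolution. The cost of a rescan is proportional to the weight near the candidate, and these weights have a bounded sum.

\begin{lemma}
\label{lem:search}
Suppose that, for any $|x|\le1$ and $0<y\le1$, a routine of cost $O(1/y)$ returns $F(x,y)$ to within a factor of $2$ with probability at least $0.9$, independently on each call. Let $0<p\le1$, $0<\epsilon\le1/2$, $0<\delta\le1/3$ and $m=\min\{1/p,1/\epsilon\}$. At cost $O(\log(m/\delta)/(p\epsilon))$ we can find a finite set $\Sigma$ such that, with probability at least $1-\delta$,
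\begin{enumerate}
\item[(i)] every $\lambda$ with $\mu(\{\lambda\})\ge p$ is within $\epsilon$ of $\Sigma$;
\item[(ii)] every $x\in\Sigma$ has $\mu([x-\epsilon,x+\epsilon])>p/16$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Bisection.} At level $j$, divide $[-1,1]$ into $2^j$ intervals of half-length $2^{-j}$. The last level $J$ is the first with $\ell:=2^{-J}\le\epsilon/2$. For an interval $I$ at level $j$ with centre $x_I$, let $F_I=F(x_I,2^{-j})$. If $I$ contains an atom of weight at least $p$ then $F_I\ge p/2$. Moreover $\sum_IF_I<3$ at each level, because $\sum_{k\in\mathbb Z}(1+(s+2k)^2)^{-1}\le1+\pi/2$ for all real $s$.

Starting from level $0$, we compute an estimate $\hat F_I$, keep $I$ if $\hat F_I\ge p/4$, and examine the two halves of each kept interval at the next level. Each $\hat F_I$ is a median of $O(\log(m/\delta)+J-j)$ calls, so that it is within a factor of $2$ of $F_I$ except with probability $2^{j-J}\delta/(200m)$. While the estimates are correct, no atom of weight at least $p$ is lost, $\sum_I\hat F_I\le6$ at each level, and at most $24/p$ intervals are kept per level. We abort if either of these two bounds is violated. At most $\min\{2^j,48/p\}\le48m$ intervals are examined per level. So this stage fails with probability less than $\delta/2$ and costs $O(m\log(m/\delta)/\epsilon)$.

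\emph{Rescanning.} Divide each interval $I$ kept at level $J$ into $n=\lceil20(\hat F_I/p)^{1/2}\rceil$ equal pieces, of half-length $y=\ell/n$. We call the routine with resolution $y$ at the centres of the pieces. An answer is \emph{high} if it is at least $p/4$, and \emph{low} otherwise. Two cases matter.

If $I$ contains an atom of weight at least $p$, then $F(x,y)\ge p/2$ at some centre $x$. Answers there are high with probability at least $0.9$.

Suppose instead that $\mu([x_I-2\ell,x_I+2\ell])\le p/16$. For $|\lambda-x|\ge\ell$, the Lorentzian of width $y$ is at most $2/n^2$ times the one of width $\ell$. Also $F(x,\ell)\le3F_I\le6\hat F_I$ for $x\in I$. Hence every centre has
\[
F(x,y)\le\frac p{16}+\frac{12\hat F_I}{n^2}<\frac p8,
\]
and all answers are low with probability at least $0.9$.

We separate these cases with a random walk of the kind used for noisy decision trees~\cite{FRPU94}. Visit the centres in turn, and leave a centre as soon as its low answers outnumber its high ones. Accept $I$ if the scan is unfinished after $10n$ calls. In the first case the walk leaves the good centre with probability at most $1/9$. In the second case each centre takes at most $5/4$ calls on average, so Markov's inequality bounds the probability of acceptance by $1/8$. A majority of $O(\log(m/\delta))$ such tests errs with probability at most $\delta/(100m)$.

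Let $\Sigma$ be the set of centres $x_I$ of the intervals accepted by the majority. Then (i) and (ii) hold except with total probability $\delta$. One test costs $O(n/y)=O(n^2/\ell)=O(\hat F_I/(p\epsilon))$, and $\sum_I\hat F_I\le6$. This gives the stated cost.
\end{proof}

\section{Application to phase estimation}
\label{sec:state}

Let $\ket\psi=V\ket0$ be a state that we can prepare, and let $\mu$ be its spectral measure, so that $\mu(\{\lambda\})$ is the weight of $\ket\psi$ in the eigenspace of $H$ with eigenvalue $\lambda$. Then $F(x,y)=\bra\psi B(x,y)\ket\psi$. The entry $\hat B_{00}$ from Theorem~\ref{thm:weight}, with $\eta=0.1$, is the routine required by Lemma~\ref{lem:search}. This proves the following.

\begin{theorem}
\label{thm:state}
Let $H$ have spectral width at most $1$, and let $0<p\le1$, $0<\epsilon\le1/2$ and $0<\delta\le1/3$. Kicked experiments with total evolution time
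\[
O\!\left(\frac1{p\epsilon}\log\frac{\min\{1/p,1/\epsilon\}}{\delta}\right)
\]
produce a set $\Sigma$ for which the following holds, with probability at least $1-\delta$ and up to a common shift of the energies. Every eigenvalue that has weight at least $p$ in $\ket\psi$ is within $\epsilon$ of $\Sigma$. Conversely, for each $x\in\Sigma$, the eigenvalues within $\epsilon$ of $x$ have total weight greater than $p/16$.
\end{theorem}

The cost does not depend on $N$, and the rest of the weight of $\ket\psi$ may be distributed arbitrarily. The factor $1/(p\epsilon)$ is the same as for textbook phase estimation with controlled evolution. The number of measurements is $1/p$ times a polylogarithm of $1/(p\epsilon\delta)$, so the small data requirement observed in~\cite{ZW16} is retained.

\section{Application to the whole spectrum}
\label{sec:full}

Random unitaries allow us to replace the spectral measure of one state by the density of states. All runs must share one zero of energy, so we draw $V$ from an ensemble with $V\ket0\propto\ket0$. Put $\ket\phi=V\ket1$. We require that, for every positive semidefinite $B'$ on the orthogonal complement of $\ket0$,
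\begin{equation}
(N-1)\bra\phi B'\ket\phi\quad\text{has mean }\tr B'\text{ and variance at most }2(\tr B')^2.
\label{eq:ensemble}
\end{equation}
Such ensembles are given below.

\begin{theorem}
\label{thm:full}
Let $H$ be any $N$-level Hamiltonian of spectral width at most $1$, and let $0<\epsilon\le1/2$ and $0<\delta\le1/3$. Kicked experiments with total evolution time
\[
O\!\left(\frac N\epsilon\log\frac{\min\{N,1/\epsilon\}}{\delta}\right)
\]
produce a set $\Sigma$ such that, with probability at least $1-\delta$ and up to a common shift, every eigenvalue is within $\epsilon$ of $\Sigma$ and every point of $\Sigma$ is within $\epsilon$ of an eigenvalue.
\end{theorem}

\begin{proof}
Let $\mu$ give weight $1/N$ to each eigenvalue, counted with multiplicity, so that $F=\tr B/N$. By~\eqref{eq:ensemble}, the quantity $\bra0B\ket0+(N-1)\bra\phi B\ket\phi$ has mean $\tr B$ and variance at most $2(\tr B)^2$. By Chebyshev's inequality, its average over $640$ independent choices of $V$ is within a factor $1\pm1/4$ of $\tr B$ with probability at least $0.95$.

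For each choice we estimate this quantity by $\hat B_{00}+(N-1)\hat B_{11}$, using Theorem~\ref{thm:weight} with $\eta=1/12800$. With probability at least $0.95$, all of these estimates have relative error at most $0.1$. So we obtain $F(x,y)$ to within a factor of $2$, with probability at least $0.9$ and at cost $O(1/y)$. Now apply Lemma~\ref{lem:search} with $p=1/N$.
\end{proof}

The differences between points of $\Sigma$ reproduce the set of all gaps to within $2\epsilon$. Since we learn the eigenvalues directly, there is no turnpike problem to solve, and a spectrum is not confused with its mirror image.

\subsection{Implementing the random unitaries}

Any unitary $2$-design on the complement of $\ket0$ satisfies~\eqref{eq:ensemble}, since it gives the second moment $\frac{N-1}{N}[(\tr B')^2+\tr B'^2]$. Random signs also suffice, as in Hutchinson's trace estimator~\cite{Hut89}. If $\ket\phi=(N-1)^{-1/2}\sum_{k\ge1}s_k\ket k$ with four-wise independent uniform signs $s_k$, then the mean is $\tr B'$ and the variance is $\sum_{k<l}(2\,{\rm Re}\,B'_{kl})^2\le2\tr B'^2$.

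For $N=2^n$ this takes $O(n^2)$ gates and no work qubits. First use two-qubit rotations that fix $\ket{00}$ to map $\ket1$ to $\sum_{k=0}^{n-1}\sqrt{2^k/(N-1)}\ket{2^k}$. Next, for $k=1,\ldots,n-1$ in this order, apply Hadamard gates to bits $0,\ldots,k-1$, controlled on bit $k$. The circuit so far fixes $\ket0$ and maps $\ket1$ to the uniform superposition of the other basis states. Finally apply the sign $(-1)^{Q(k)}$, where $Q$ is a uniformly random polynomial of degree at most two over $\mathbb F_2$ in the bits of $k$. These signs are four-wise independent and need only $Z$ and controlled-$Z$ gates. A kick is a multiply controlled single-qubit gate, which also takes $O(n^2)$ gates and no work qubits~\cite{BBC95}.

\subsection{Optimality}

We compare our method with the following general class of algorithms. An algorithm has an arbitrary workspace. It alternates unitaries that do not depend on $H$ with finitely many queries $\exp(-iH\otimes t_k)$, where each $t_k$ is a bounded positive semidefinite operator on the workspace, and then it measures. Its evolution time is $\sum_k\langle t_k\rangle$, each expectation being taken just before the corresponding query. By deferring measurements, this class includes adaptive protocols, controlled evolution and arbitrarily fast control.

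\begin{theorem}
\label{thm:lower}
Let $N\ge2$, $0<\epsilon\le1/30$ and $0<\delta\le1/3$. Suppose that such an algorithm meets the guarantee of Theorem~\ref{thm:full}, in evolution time at most $T$, for every $H$ of spectral width at most $1$. Then
\[
T=\Omega\!\left(\frac N\epsilon\log\frac{\min\{N,1/\epsilon\}}{\delta}\right).
\]
\end{theorem}

The proof is in Appendix~\ref{app:lower}. It uses only diagonal Hamiltonians. Taking $N=\lfloor1/p\rfloor$ and $\ket\psi$ to be the uniform superposition shows that Theorem~\ref{thm:state} is also optimal for $p\le1/2$.

\section{Conclusion}

We have determined, up to a constant factor, the forward evolution time needed to locate all the eigenvalues of an unknown Hamiltonian. The optimum is attained inside the system's own Hilbert space, with random unitaries and two-level gates applied at a fixed rate. Ancillas and controlled evolution therefore give no asymptotic advantage for this task, or for finding the eigenvalues present in a given state.

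There are several caveats. Unlike the protocol of~\cite{ZW16}, ours needs calibrated two-level gates during the evolution, although $V$ may remain uncharacterised. The rescanning stage can use single experiments as long as $O(1/(\epsilon\sqrt p))$, with $p=1/N$ for the whole spectrum, so it may demand more coherence than ancilla-based methods. We do not determine exact multiplicities. We have not optimised the constants, and we report no numerical tests.

Our method also needs a time step that is a small constant multiple of the inverse spectral width. It therefore does not cover a black-box unitary whose eigenphases fill the whole circle, as the algorithms of~\cite{HKOT23} do. Whether the same cost can be achieved without ancillas in that case remains open. It would also be useful to know whether the optimal total time is compatible with experiments that are no longer than $O(1/\epsilon)$.

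\appendix

\section{Calibration}
\label{app:cal}

Here we prove Lemma~\ref{lem:cal}. We double the evolution time in each round and tolerate a constant bias, as in robust phase estimation~\cite{KLY15}.

We maintain Hermitian estimates $\hat X_0$ and $\hat X_x$ that are within $\gamma$ of $X(0)$ and $X(x)$. Initially both are zero and $\gamma=2\kappa$. A round uses experiments of $t=\lfloor1/(8\gamma)\rfloor$ steps, so that $1/16\le t\gamma\le1/8$. It estimates a constant number of expectation values, each to within $\kappa$.

\emph{The traceless parts.} Use the constant kick $R=-\hat X_x$, and let $\Delta=X(x)-\hat X_x$. By Lemma~\ref{lem:ref}(b), $W_t$ acts on the range of $E$ as $e^{2it\Delta}$, up to a phase and an error $O(\kappa)$. This is a rotation of the Bloch sphere through an angle of at most $4t\gamma\le1/2$. Preparing Pauli eigenstates and measuring Pauli operators gives the rotation matrix to within $O(\kappa)$. For such angles, that determines the traceless part of $t\Delta$ to within $O(\kappa)$, and so the traceless part of $\Delta$ to within $O(\kappa\gamma)$.

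The same procedure applies at energy $0$. There the condition $X(0)_{00}=0$ also fixes the trace, so we obtain an estimate $X_0'=X(0)+O(\kappa\gamma)$.

\emph{The trace at $x$.} Add the estimated traceless part of $\Delta$ to $\hat X_x$, and call the result $X'$. Let $\tau=\tr\Delta/2$, which is unknown and obeys $|\tau|\le\gamma$. Let $x'=x-2\tau$, so that $|x'|\le5\kappa$. By~\eqref{eq:X},
\[
X'=X(x)-\tau\openone+O(\kappa\gamma)=X(x')+O(\kappa\gamma).
\]
Let $w_1,w_2$ be orthonormal eigenvectors of $X'-X_0'$, and let $\sigma$ be the eigenvalue of $w_2$. The constant kick $R=-X_0'-\sigma w_2w_2^\dagger$ satisfies $Rw_1=-X_0'w_1$ and $Rw_2=-X'w_2$. Lemma~\ref{lem:ref}(a), applied at the energies $0$ and $x'$, gives
\[
(-1)^tW_tEw_1=Ew_1+O(\kappa),\qquad(-1)^tW_tEw_2=e^{-ix't}Ew_2+O(\kappa).
\]
The expectation value of $2Ew_1w_2^\dagger E^\dagger$ in the state $W_tE(w_1+w_2)/\sqrt2$ is therefore $e^{-ixt}e^{2i\tau t}+O(\kappa)$. Since $x$ is known and $|2\tau t|\le1/4$, this determines $\tau$ to within $O(\kappa\gamma)$. Adding that estimate to $X'$ gives $X(x)$ to within $O(\kappa\gamma)$.

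For small $\kappa$, both errors are now at most $\gamma/2$. We halve $\gamma$ and repeat until $\gamma\le\xi$. Number the rounds backwards from $j=0$, and allow round $j$ to fail with probability $2^{-j-1}\eta$. By Hoeffding's inequality it costs $O\big((j+\log(1/\eta))/(2^j\xi)\big)$ steps. The sum over $j$ is $O(\log(1/\eta)/\xi)$. \qed

\section{The lower bound for forward evolution}
\label{app:lower}

Here we prove Theorem~\ref{thm:lower}. The key point is that the final state of a forward-only algorithm is a bounded analytic function of each eigenvalue in the lower half-plane. This limits how fast its error probability can decay, much as analyticity limits broadband matching in the Bode--Fano bound~\cite{Fan50}.

\emph{The instances.} Let $m=\min\{N-1,\lfloor1/(30\epsilon)\rfloor\}$ and $n=\lfloor(N-1)/m\rfloor$. Then $mn\ge N/4$ and $m=\Theta(\min\{N,1/\epsilon\})$. Form $m$ groups of $n$ basis states, and give the states of group $j\in\{1,\ldots,m\}$ the energy $20\epsilon j$. The remaining basis states, of which there is at least one, have energy $0$.

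Now draw a uniformly random subset $S\subseteq\{1,\ldots,m\}$. Independently for each $j\in S$, raise the energy of one uniformly random state of group $j$ by an amount drawn uniformly from $[5\epsilon,10\epsilon]$. The resulting diagonal Hamiltonian $H$ has its spectrum in $[0,1]$.

Shift a correct output so that its least point is $0$. It is then accurate to $2\epsilon$, and it meets $[20\epsilon j+3\epsilon,20\epsilon j+12\epsilon]$ exactly when $j\in S$. So the algorithm identifies $S$ with probability at least $1-\delta$ on every instance. Let $\Pi_S$ be the projector onto the outcomes that lead to the answer $S$.

\emph{Moving one eigenvalue.} Fix an instance $H$ and a basis state $\ket l$ in a group outside $S$. Let $\Psi(\theta)$ be the final state when the Hamiltonian is $H+\theta\ket l\!\bra l$. Each query then acquires a commuting factor $e^{-i\theta P_k}$, where $P_k=\ket l\!\bra l\otimes t_k\ge0$. Hence $\Psi$ is entire, and $\|\Psi(\theta)\|\le1$ for $\im\theta\le0$.

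Let $T_l=\sum_k\langle P_k\rangle$, evaluated in the run with Hamiltonian $H$, so that $\sum_lT_l\le T$. We claim that for $y>0$,
\begin{equation}
\|\Psi(-iy)-\Psi(0)\|^2\le yT_l .
\label{eq:damping}
\end{equation}
To see this, let $\psi$ be the current state in the run with $\theta=0$, and let $\psi-v$ be the current state in the run with $\theta=-iy$. Operations common to both runs preserve $\|v\|$. The extra factor replaces $v$ by $v'=e^{-yP_k}v+(1-e^{-yP_k})\psi$. In the spectral representation of $P_k$, each component of $v'$ is a convex combination of the components of $v$ and $\psi$. Hence
\[
\|v'\|^2\le\|v\|^2+\bra\psi(1-e^{-yP_k})\ket\psi\le\|v\|^2+y\langle P_k\rangle ,
\]
and summing over $k$ proves~\eqref{eq:damping}.

Let $\pi_y(\theta)=y/(\pi(y^2+\theta^2))$ be the Poisson kernel. If $y\le\epsilon$, then $\pi_y\ge y/(101\pi\epsilon^2)$ on $[5\epsilon,10\epsilon]$. We use two standard facts about a function $\varphi$ that is bounded and analytic in the closed lower half-plane~\cite[Chs.~I and~II]{Gar07}:
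\begin{equation}
\varphi(-iy)=\int\varphi(\theta)\pi_y(\theta)\,\mathrm d\theta,\qquad\log|\varphi(-iy)|\le\int\log|\varphi(\theta)|\,\pi_y(\theta)\,\mathrm d\theta .
\label{eq:poisson}
\end{equation}

\emph{A bound without the logarithm.} Take $S=\emptyset$, choose $l$ with $T_l\le T/(mn)$, and set $y=\epsilon$. By~\eqref{eq:damping} and the first part of~\eqref{eq:poisson},
\[
\int\|\Psi(\theta)-\Psi(0)\|^2\pi_y(\theta)\,\mathrm d\theta=2-2\,{\rm Re}\braket{\Psi(0)|\Psi(-iy)}\le2\sqrt{\epsilon T_l}.
\]
For $\theta\in[5\epsilon,10\epsilon]$ the correct answer is no longer $\emptyset$, so $\|\Psi(\theta)-\Psi(0)\|\ge\sqrt{2/3}-\sqrt{1/3}$. This interval has $\pi_y$-measure at least $1/64$. It follows that
\begin{equation}
T=\Omega(mn/\epsilon).
\label{eq:weak}
\end{equation}

\emph{The probability of missing an eigenvalue.} Return to a general instance. Let $T_*=4T/(mn)$, suppose that $T_l\le T_*$, and set $y=\min\{\epsilon,1/(6T_*)\}$. By~\eqref{eq:damping},
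\[
\|\Pi_S\Psi(-iy)\|\ge\sqrt{2/3}-\sqrt{1/6}>1/e .
\]
Let $\varphi(\theta)$ be the component of $\Psi(\theta)$ along the unit vector proportional to $\Pi_S\Psi(-iy)$. Then $|\varphi(\theta)|\le\|\Pi_S\Psi(\theta)\|\le1$ in the closed lower half-plane, and $|\varphi(-iy)|>1/e$. The second part of~\eqref{eq:poisson} gives
\[
\int_{5\epsilon}^{10\epsilon}\log\frac1{\|\Pi_S\Psi(\theta)\|}\,\pi_y(\theta)\,\mathrm d\theta\le1 .
\]
The uniform average of this logarithm over $[5\epsilon,10\epsilon]$ is thus at most $64\epsilon/y$. By Jensen's inequality,
\begin{equation}
\mathbb E_\theta\|\Pi_S\Psi(\theta)\|^2\ge e^{-128\epsilon/y}\ge\exp\!\left(-128-\frac{3072\,\epsilon T}{mn}\right)=:\zeta .
\label{eq:miss}
\end{equation}
The left-hand side is the probability that the algorithm still answers $S$ after the energy of $\ket l$ has been raised.

\emph{Summing over the groups.} The events ``$j\in S$ and the answer is $S\setminus\{j\}$'' are errors, and they are disjoint for different $j$. The conditions $j\in S$ and $j\notin S$ are equally likely. An instance conditioned on the first is obtained from one conditioned on the second by raising a random state of group $j$. Therefore
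\[
\delta\ge\mathbb E_H\left[\frac1n\sum_l\mathbb E_\theta\|\Pi_S\Psi(\theta)\|^2\right],
\]
where $l$ runs over the states in groups outside $S$, and $\Psi$ depends on $H$ and $l$.

With probability at least $1/2$ we have $|S|\le m/2$, and then the sum has at least $mn/2$ terms. At most $mn/4$ of them have $T_l>T_*$. Applying~\eqref{eq:miss} to the others gives $\delta\ge m\zeta/8$, that is,
\[
\frac{3072\,\epsilon T}{mn}\ge\log\frac m{8\delta}-128 .
\]
Together with~\eqref{eq:weak}, which covers bounded $m/\delta$, this gives $T=\Omega\big((mn/\epsilon)\log(m/\delta)\big)$. \qed

\section{Limits of the protocol without kicks}
\label{app:unkicked}

In~\cite{ZW16}, each experiment uses a fresh random unitary that is not recorded. Their likelihood for returning to $\ket0$ after time $t$ can be written as
\[
P=\frac{N+|Z|^2}{N(N+1)},\qquad Z=\tr e^{-iHt},\qquad 1-P=\frac{\sum_{k<l}|e^{-i\lambda_kt}-e^{-i\lambda_lt}|^2}{N(N+1)} .
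\]
This depends only on the gaps, so in general no amount of data determines the spectrum. Even when all gaps are distinct, the ambiguity can go beyond the reflection allowed for in Theorem~1 of~\cite{ZW16}. Bloom's sets $\{0,1,4,10,12,17\}$ and $\{0,1,8,11,13,17\}$ are an example~\cite{Blo77}.

We now show that, even when the gaps differ, this protocol can need total time $\Omega(N^2/\epsilon)$, for $N\ge4$ and $\epsilon\le1/10$. Let $\theta=5\epsilon$. Let $H'$ have $\lfloor N/2\rfloor$ eigenvalues equal to $\theta$ and the rest equal to $0$, and obtain $H$ by moving one eigenvalue from $0$ to $2\theta$. An estimate accurate to $\epsilon$ distinguishes the two by their spectral width.

Put $s=|1-e^{-i\theta t}|$, and use primes for quantities that refer to $H'$. The formula for $1-P$ gives $1-P'=\Theta(s^2)$ and $|P-P'|=O(s^2/N)$. Since $|Z-Z'|\le2$, the formula for $P$ gives $|P-P'|=O(\sqrt{P'}/N)$.

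The relative entropy between the outcomes of one experiment is at most $(P-P')^2/(P'(1-P'))$, and it is zero if $s=0$. If $P'\ge1/2$, the first estimate of $|P-P'|$ bounds it by $O(s^2/N^2)$. If $P'<1/2$ then $s=\Omega(1)$, and the second estimate gives the same bound. Finally $s^2\le2\theta t$. By the chain rule, any adaptive choice of times with total at most $T$ accumulates relative entropy $O(\epsilon T/N^2)$. Distinguishing $H$ from $H'$ with error at most $1/3$ requires this to be $\Omega(1)$, so $T=\Omega(N^2/\epsilon)$.

\end{document}
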